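\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={14cm,22cm},centering]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Homogenization of waves to all orders and for all times]{Homogenization of the wave equation to all orders and for all times in modulated composites}
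\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx, Gloria, and Ruf described waves in periodic media by a spectral two-scale expansion, whose error at order $\ell$ is $O(\e^\ell t)$. We show that, after a resummation of the effective operator, the same expansion has error $O(\e^\ell)$ uniformly in time, for every $\ell$, well beyond the periodic setting. We treat measurable periodic coefficients with a smooth quasi-periodic modulation, in any dimension, without smallness or analyticity, under an explicit Diophantine condition. The impulse is measured in Sobolev spaces built on $L^p$ with any $p<2$, and the endpoint $p=2$ is shown to fail in general. The proof rests on a separation lemma for thin semi-algebraic sets and on a count of states, which together replace the usual elimination of frequencies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
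\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $\Aa$ be a measurable field of symmetric matrices on $\R^d$, $d\ge1$, with $\alpha\le\Aa\le1$ for some $\alpha>0$. We study the ancient solution of
\begin{equation}\label{eq:wave}
(\partial_t^2-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla)u_\e=f\quad\text{in $\R\times\R^d$},\qquad u_\e=f=0\quad\text{for $t<0$},
\end{equation}
and we ask how accurately, and for how long, it is described by an equation with constant coefficients.

For periodic $\Aa$, dispersive corrections to the homogenized equation were found by Santosa and Symes~\cite{SS} and justified in~\cite{DLS}. All polynomial timescales were reached in~\cite{BG,ALR}. Duerinckx, Gloria, and Ruf~\cite[Theorem~1]{DGR} then built a spectral two-scale expansion of any order $\ell$, whose error in $L^2$ and in energy is at most
\begin{equation}\label{eq:DGR}
(C\e)^\ell\langle t\rangle\|\langle D\rangle^{C\ell}f\|_{L^1((0,t);L^2(\R^d))}.
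\end{equation}
The factor $\langle t\rangle$ is due to the truncation of the Taylor series of the lowest Bloch eigenvalue. In a periodic medium this series converges, and the factor disappears if one keeps its sum; this is implicit in~\cite[Proposition~1.5]{DGR}.

A single incommensurate frequency destroys that argument. The Bloch eigenvalue is no longer isolated, resonances are dense, and it is unclear whether Bloch waves exist. For smooth Diophantine quasi-periodic coefficients, Benoit and Gloria~\cite{BG} reached all polynomial times. For Gevrey coefficients, Duerinckx and Gloria~\cite{DG} reached stretched exponential times. Exact Bloch waves are known for quasi-periodic Schr\"odinger operators: see~\cite{DS,E92} for $d=1$, Kr\"uger~\cite{Kr} for lattice operators, and Karpeshina, Parnovski, and Shterenberg~\cite{KPS} for high energies in dimension $d\ge2$. The last work treats trigonometric polynomials, and its set of frequencies, although of full measure, depends on the potential and is not explicit.

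We prove that the expansion of~\cite{DGR} is accurate to all orders and for all times in a class of media that contains both the measurable periodic ones and, for explicit frequencies of full measure, the smooth quasi-periodic ones. Section~\ref{sec:main} contains the statements and Section~\ref{sec:approach} explains the method.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item As in~\cite{DGR}, $D=(\partial_t,\nabla)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $d^*\xi=(2\pi)^{-d}d\xi$, and $M(\nabla)$ is the Fourier multiplier with symbol $M(\xi)$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$.
\item We set $\T=\R/2\pi\Z$, write $\E$ for the mean on $\T^n$, and identify $L^2(\T^n)$ with $\ell^2(\Z^n)$, with norm $\|\cdot\|$ and basis $(\delta_k)_k$. We split $\theta=(\theta',\theta'')\in\T^d\times\T^{n-d}$ and $k=(k',k'')$.
\item $O(N^{-\infty})$ means $O(N^{-s})$ for every $s$, and similarly for $O(h^\infty)$. Multiplicative constants may depend on the medium and on fixed orders of accuracy. Constants $C$ in \emph{exponents} depend only on the frequency matrix $F$ below.
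\item The superscript $[r]$ truncates a formal power series in $\xi$ after degree $r$.
\item The complexity of semi-algebraic sets is defined in Appendix~\ref{app}.
\end{enumerate}

\subsection{Main results: global-in-time homogenization}\label{sec:main}
\begin{defin}\label{def:adm}
We call $\Aa$ \emph{admissible} if $\Aa(x)=A(\theta+F^Tx)$, where $n\ge d$, $\theta\in\T^n$, the symmetric matrix field $A\in L^\infty(\T^d;C^\infty(\T^{n-d}))$ satisfies $\alpha\le A\le1$, and $F\in\R^{d\times n}$ satisfies, for some $\kappa>0$ and $\tau\ge1$,
\begin{equation}\label{eq:DC}
|\det(Fk_1,\dots,Fk_d)|\ge\kappa\big(\max_i|k_i|\big)^{-\tau}
\end{equation}
for all linearly independent $k_1,\dots,k_d\in\Z^n$.
\end{defin}

For $n=d$ these are all the measurable periodic fields. For $d=1$, \eqref{eq:DC} is the usual Diophantine condition. It holds for almost every $F$ by the Borel--Cantelli lemma, since each determinant is a nonzero integer polynomial of degree $d$ in $F$. By the Cauchy--Binet formula and Liouville's inequality, it also holds when the $d\times d$ minors of $F$ are algebraic and rationally independent, for instance for $F=\left(\begin{smallmatrix}1&0&\sqrt2\\0&1&\sqrt3\end{smallmatrix}\right)$. Completing $k$ by basis vectors, we see that it implies
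\begin{equation}\label{eq:DC1}
|Fk|\gtrsim|k|^{-\tau}\qquad\text{for $k\in\Z^n\setminus\{0\}$}.
\end{equation}

Let $\Dc_\xi=\xi-iF\nabla_\theta$, which acts on $\ell^2(\Z^n)$ as multiplication by $\xi+Fk$, and let $\Lc_\xi=\Dc_\xi^*A\Dc_\xi$ be the fibered operator. We use the norms
\[\|\varphi\|_{i,s}^2=\sum_k\langle Fk\rangle^{2i}\langle k''\rangle^{2s}|\hat\varphi(k)|^2,\qquad i\in\{-1,0,1\},\]
and denote by $\Hc^i$ the space where they are finite for all $s$. By Lemma~\ref{lem:cor}, there are unique formal power series $\check\lambda(\xi)$ and $\psi_\xi,\zeta^0_\xi,\zeta^1_\xi,\dots$, the latter with coefficients in $\Hc^1$, such that
\begin{equation}\label{eq:formal}
\Lc_\xi\psi_\xi=\check\lambda(\xi)\psi_\xi,\quad\E\psi_\xi=1,\quad\Lc_\xi\zeta_\xi^0=\E|\psi_\xi|^2-\psi_\xi,\quad\Lc_\xi\zeta^j_\xi=\zeta_\xi^{j-1}.
\end{equation}
For periodic media these are the generating series of the spectral correctors of~\cite[Section~2.1]{DGR}. Set $\gamma_\ell(\xi)=\|\psi_\xi^{[\ell]}\|^{-2}\le1$ and
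\[I[\varphi](x)=\int_{\R^d}e^{i\xi\cdot x}\varphi_\xi(\theta+F^Tx/\e)\,d^*\xi.\]
The spectral two-scale expansion of~\cite{DGR} is $S^\ell_\e[\bar u,f]=I[\sigma]$, where
\begin{equation}\label{eq:S}
\sigma_\xi=\gamma_\ell(\e\xi)\Big(\psi_{\e\xi}^{[\ell]}\,\hat{\bar u}(\xi)+\sum_{0\le2j\le\ell-3}(-1)^j\e^{2j+2}\zeta_{\e\xi}^{j,[\ell-2j-2]}\,\partial_t^{2j}\hat f(\xi)\Big).
\end{equation}

\begin{theor}\label{th:main}
Let $\Aa$ be admissible. There is an even function $\lambda\in C^2(\R^d)$, depending only on $A$ and $F$, with $\lambda(\xi)\simeq|\xi|^2$ and with asymptotic expansion $\check\lambda$ at the origin, that has the following property. Given a smooth impulse $f$ vanishing for $t<0$, let $u_\e$ solve~\eqref{eq:wave} and let $\bar u_\e$ be the ancient solution of
\[\partial_t^2\bar u_\e+\e^{-2}\lambda(\e\nabla)\bar u_\e=f.\]
Then for all $\ell\ge1$ and $1\le p<2$, with $q=2\ell+2d+3$,
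\begin{multline}\label{eq:main}
\|u_\e^t-S^\ell_\e[\bar u_\e,f]^t\|_{L^2(\R^d)}+\|D(u_\e-S^\ell_\e[\bar u_\e,f])^t\|_{L^2(\R^d)}\\
\le C_{\ell,p}\,\e^\ell\,\|f\|_{W^{q,1}((0,t);W^{q,p}(\R^d))}.
\end{multline}
The constant is independent of $t\ge0$, $0<\e\le1$, and $\theta\in\T^n$.
\end{theor}

For a Schwartz impulse the error is thus $O(\e^\ell)$ on the whole time axis. The restriction $p<2$ expresses a mild spatial localization of the impulse, and it cannot be removed.

\begin{prop}[Failure of the endpoint]\label{prop:end}
Let $n>d$ and let $F$ satisfy~\eqref{eq:DC}. For $A$ in a dense $G_\delta$ subset of $\{A\in C^\infty(\T^n):\alpha<A<1\}$, estimate~\eqref{eq:main} fails for $\ell=1$ and $p=2$, for every $q$ and every measurable symbol $\lambda(\xi)\simeq|\xi|^2$.
\end{prop}

Theorem~\ref{th:main} is deduced from the existence of exact Bloch waves.

\begin{theor}\label{th:Bloch}
Let $\Aa$ be admissible. There are an even function $\lambda\in C^2(\R^d)$ with $\lambda(\xi)\simeq|\xi|^2$, a measurable set $\Omega\subset B_1$, and a measurable family $(\Psi_\xi)_{\xi\in\Omega}$ with $\Lc_\xi\Psi_\xi=\lambda(\xi)\Psi_\xi$, such that for every $m$, as $h\to0$,
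\[|B_h\setminus\Omega|+\sup_{B_h}|\lambda-\check\lambda^{[m]}|+\sup_{\xi\in B_h\cap\Omega}\|\Psi_\xi-\psi_\xi^{[m]}\|_{1,m}=O(h^{m+1}).\]
\end{theor}

\begin{rems}$ $
\begin{enumerate}[$\bullet$]
\item \emph{Periodic media.} If $n=d$, analytic perturbation theory gives Theorem~\ref{th:Bloch} with $\Omega$ a ball, and~\eqref{eq:final} below then yields~\eqref{eq:main} for $p=2$ as well. The difficulty lies in the case $n>d$.
\item \emph{Finite smoothness.} For fixed $\ell$ and $p$, if $\lambda$ is allowed to depend on them, the proof uses only finitely many derivatives of $A$ in $\theta''$.
\item \emph{What is not proved.} Unlike in~\eqref{eq:DGR}, we do not track the growth of the constant in $\ell$. We also do not know whether~\eqref{eq:DC} can be relaxed to~\eqref{eq:DC1}. For $d\ge2$, condition~\eqref{eq:DC} forbids parallel incommensurate frequencies, and hence excludes the frequency modules of the classical quasicrystals.
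\end{enumerate}
\end{rems}

\subsection{Approach: separation and counting}\label{sec:approach}
At wave numbers of size $h$, we reduce $\Lc_\xi$ exactly to an almost diagonal matrix on the sparse set of $k$ with $|\xi+Fk|\lesssim h$. This step absorbs the roughness of $A$ (Section~\ref{sec:red}). We then follow one eigenvalue through a sequence of scales, as is done in~\cite{Kr,KPS}. Multiscale schemes with several phase variables~\cite{B07,JLS,KPS} use Cartan's lemma and discard frequencies at each scale. Two arguments replace these tools here.

First, the visits of an orbit $\xi+F\Z^n$ to \emph{any} semi-algebraic set of small measure form small and well-separated clusters (Section~\ref{sec:sep}). The model for this is Bourgain's separation lemma for quadrics~\cite{B98}; conditions close to~\eqref{eq:DC} appear in~\cite{PS,KPS}. Since only a measure bound is required, averaging over the energy suffices to run a multiscale analysis with polynomial bounds, in the spirit of Berti and Bolle~\cite{BB}.

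Second, at a fixed frequency our eigenvalue may nearly coincide with another one on an open set of $\xi$. We do not exclude this. We note that the two states then have nearly the same group velocity, and that group velocities persist from scale to scale. Every wave vector lost in this way therefore uses up two states, and no state is used twice. The density of states leaves almost no room for this (Section~\ref{sec:Bloch}). Fixed-frequency results with one phase variable, obtained by other methods, are found in~\cite{E97,CSZ}.

\section{Spectral correctors and reduced operator}\label{sec:red}
This section constructs the series~\eqref{eq:formal} and the matrix to which the multiscale analysis applies.

\subsection{Definition of spectral correctors}
An operator on $\ell^2(\Z^n)$ has \emph{transverse range} $w$ if its $(k,l)$ entry vanishes for $|k''-l''|>w$. It is \emph{local} if, for all $w$, it is within $O(w^{-\infty})$ of such an operator. Multiplication by $A$ is local: truncate its Fourier series in $\theta''$. A local operator is bounded for every norm $\|\cdot\|_{0,s}$, being a sum of operators of transverse range $2^i$ with rapidly decreasing norms. If $X$ is local and $\|X\|<1$, a truncated Neumann series shows that $(1-X)^{-1}$ is local.

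\begin{lem}\label{lem:cor}
The series in~\eqref{eq:formal} exist and are unique. The series $\check\lambda$ is real and even, and starts with $\xi\cdot\bar\Aa\xi$, where $\alpha\le\bar\Aa\le1$ is the homogenized matrix. The constant term of $\psi$ is $1$, and that of $\zeta^j$ is $0$.
\end{lem}

\begin{proof}
On $\ell^2(\Z^n\setminus\{0\})$ we have $\Lc_0=|\Dc_0|(1-X)|\Dc_0|$, with $X$ local and $0\le X\le1-\alpha$. The first $d$ columns of $F$ are independent, so $|Fk|\le2$ implies $|k|\lesssim\langle k''\rangle$. By~\eqref{eq:DC1} we get $|Fk|\gtrsim\langle Fk\rangle\langle k''\rangle^{-\tau}$. Hence $\Lc_0$ is a bijection between the mean-zero subspaces of $\Hc^1$ and $\Hc^{-1}$.

This determines $\psi$ and $\check\lambda$ degree by degree, each coefficient of $\check\lambda$ being fixed by the mean-zero condition. Degrees one and two give the usual corrector and homogenized matrix. Pairing with $\psi$ shows that $\check\lambda$ is real, and complex conjugation shows that it is even.

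Let now $g$ be a series with $\E[\bar\psi g]=0$. We can solve $\Lc_\xi\zeta=g+c$ and $\E[\bar\psi\zeta]=0$ degree by degree, in a unique way, with $c$ a scalar series. Pairing with $\psi$ gives $c=0$. Conversely, any solution of $\Lc_\xi\zeta=g$ satisfies $\check\lambda\,\E[\bar\psi\zeta]=0$, so it is the one just found. We apply this to $g=\E|\psi|^2-\psi$ and iterate.
\end{proof}

\subsection{The reduced operator}
Let $h>0$ be small. We write $\xi=hy$ and set
\[\omega=F/h,\qquad K=6/\alpha,\qquad R_y=(1+h^{-2}\Lc_{hy})^{-1},\]
\[\Gamma_y=\{k\in\Z^n:y+\omega k\in B_K\},\qquad\Lambda_N=\Lambda_N(y)=\{k\in\Gamma_y:|k|\le N\}.\]
We always take $y\in B_K$, and all bounds are uniform in $y$ and $h$. Distinct $k,l\in\Gamma_y$ satisfy
\begin{equation}\label{eq:sparse}
|k''-l''|\simeq|k-l|\gtrsim h^{-1/\tau}.
\end{equation}
Given $r\ge2$, we also set
\[e_0(y)=\big(1+h^{-2}\check\lambda^{[r]}(hy)\big)^{-1},\qquad\Oc=\{y:y\cdot\bar\Aa y<\tfrac14\}\subset B_K.\]
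As $h\to0$, $e_0$ tends to $(1+y\cdot\bar\Aa y)^{-1}$ in $C^2(B_K)$. The Hessian of this limit is at most $-2(1-3y\cdot\bar\Aa y)(1+y\cdot\bar\Aa y)^{-3}\bar\Aa$, so $e_0$ is uniformly concave on $\Oc$.

\begin{prop}[Reduction]\label{prop:red}
There are local isometries $J_y:\ell^2(\Gamma_y)\to\ell^2(\Z^n)$ such that $T_y=J_y^*R_yJ_y$ has the following properties.
\begin{enumerate}[(i)]
\item We have $0\le T_y\le1$ and $T_y(k,l)=T_{y+\omega k}(0,l-k)=O(\langle k-l\rangle^{-\infty})$. In particular, by~\eqref{eq:sparse}, $T_y$ is diagonal up to $O(h^\infty)$ in norm.
\item For $N\ge1/h$, the ball $B_K$ splits into $N^C$ cells of complexity $N^C$, on each of which $\Lambda_N$ is constant. On each cell there is a Hermitian matrix $T_y^N$ on $\ell^2(\Lambda_N)$, polynomial in $y$ of degree $N^C$, with $\|T^N_y-\one_{\Lambda_N}T_y\one_{\Lambda_N}\|=O(N^{-\infty})$.
\item If $T_yu=Eu$ with $E>\frac12$, then $R_yJ_yu=EJ_yu$.
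\item We have $T_y(0,0)=e_0(y)+O(h)$ on $B_K$. For $y\in\Oc$,
\[T_y(0,0)=e_0(y)+O(h^{r-1}),\qquad J_y\delta_0=\psi^{[r]}_{hy}/\|\psi^{[r]}_{hy}\|+O(h^{r-1}).\]
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:red}}
We drop the index $y$ and argue in three steps.

\step1 Construction and proof of (iii).\\
Let $\Dc$ and $W$ be the multiplications by $y+\omega k$ and $\langle y+\omega k\rangle$. Then
\begin{equation}\label{eq:R}
R=W^{-1}(1-X)^{-1}W^{-1},\qquad X=W^{-1}\Dc^*(1-A)\Dc W^{-1},\qquad0\le X\le1-\alpha.
\end{equation}
Since $W\gtrsim\langle Fk\rangle$, we deduce
\begin{equation}\label{eq:Rreg}
\|R\varphi\|_{1,s}\lesssim\|\varphi\|_{-1,s}.
\end{equation}
Let $\Pi=\one_\Gamma$ and $\Pi^\perp=1-\Pi$, so that $\|\Pi^\perp R\|\le(\alpha K)^{-1}=\frac16$. Fix $\chi\in C_c^\infty((\frac13,2);[0,1])$ equal to $1$ on $[\frac12,1]$. Then $\|\Pi^\perp\chi(R)\|\le\frac12$, and we can define on $\ell^2(\Gamma)$
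\[J_0=(1-\Pi^\perp\chi(R))^{-1}\Pi,\qquad J=J_0(J_0^*J_0)^{-1/2}.\]
Here $1\le J_0^*J_0\le4$, because $\Pi J_0=\Pi$. If $v$ lies in the spectral subspace $\mathcal S$ of $R$ for $[\frac12,1]$, then $\chi(R)v=v$, and so $v=J_0\Pi v$. The range of $J$ thus contains $\mathcal S$. Consequently $J$ conjugates $T$ to the direct sum of $R|_{\mathcal S}$ and an operator bounded by $\frac12$, which proves (iii).

\step2 Proof of (i) and (ii).\\
The construction is covariant under lattice shifts. Given $w$, we truncate $A$ to transverse range $w$, cut both Neumann series after $w$ terms, and replace $\chi$ and $t^{-1/2}$ by real polynomials of degree $w$ that approximate them to $O(w^{-\infty})$ on $[-1,2]$ and $[\frac12,5]$. Smooth functions are operator Lipschitz, so these changes move $J_0$, $(J_0^*J_0)^{-1/2}$, $J$, and $T$ by $O(w^{-\infty})$. The new operators have transverse range $w^C$. All four operators are therefore local, and (i) follows from~\eqref{eq:sparse}.

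For (ii), take $w=N$. The entries on $\Lambda_N$ of the approximation of $T$ involve $\Pi$ only at sites with $|k''|\le N^C$. At most $N^C$ of these belong to $\Gamma_y$ for some $y\in B_K$. By (S2), $B_K$ splits into $N^C$ cells on which this part of $\Gamma_y$ is constant. With $\Pi$ frozen on a cell, the entries depend on $y$ only through $W^{-1}$, $\Dc W^{-1}$, and $W^{-1}\Dc^*$. These have bounded holomorphic extensions to $|\im y|\le\frac12$, so the entries extend with bound $\exp(N^C)$. We subdivide by a fixed grid of small cubes and take Taylor polynomials of degree $N^C$ at their centers. This gives $T^N_y$, with an additional error $e^{-N}$.

\step3 Proof of (iv).\\
Put $\psi=\psi^{[r]}_{hy}=\delta_0+O(h)$. By~\eqref{eq:formal} and~\eqref{eq:Rreg}, $\|(R-e_0)\psi\|\lesssim h^{r-1}$. By~\eqref{eq:sparse}, $\Pi\psi=\delta_0+O(h^\infty)$. Therefore
\[(1-\Pi^\perp\chi(R))\psi=\delta_0+(1-\chi(e_0))\Pi^\perp\psi+O(h^{r-1}),\]
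which gives $J_0\delta_0=\psi+O(|1-\chi(e_0)|h+h^{r-1})$. Since $(J_0^*J_0)^{-1/2}$ is diagonal up to $O(h^\infty)$, we have $J\delta_0=J_0\delta_0/\|J_0\delta_0\|+O(h^\infty)$. The claims follow from $T(0,0)=\langle J\delta_0,RJ\delta_0\rangle$ and from $\chi(e_0)=1$ on $\Oc$.\qed

\section{Separation of resonances}\label{sec:sep}
This section contains the only use of the full condition~\eqref{eq:DC}.

\begin{prop}[Separation]\label{prop:sep}
There is $C_*=C_*(F)$ with the following property. Let $N\ge2$, and let $Z\subset B_1$ have complexity at most $N$ and measure at most $N^{-C_*}$. Then for every $\xi\in\R^d$ the set $\{k\in\Z^n:\xi+Fk\in Z\}$ is a union of clusters of diameter at most $N^{C_*}$, at mutual distances larger than $N$.
\end{prop}

An \emph{$N$-chain} is a finite sequence of points $x_i=\xi+Fk_i\in B_1$, with distinct $k_i\in\Z^n$ and $|k_{i+1}-k_i|\le N$. We first show that a dense subset of a long chain has large rank.

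\begin{lem}\label{lem:rank}
Let $Q\ge2$, and consider an $N$-chain with $L\ge(NQ)^C$ points. If $\mathcal I$ is a set of at least $L/Q$ indices, then the vectors $k_i-k_j$, $i,j\in\mathcal I$, span a space of dimension at least $d$.
\end{lem}

\begin{proof}
Assume the contrary. Let $V(M)$ be the span of those differences with $|i-j|\le M$. It has a basis of fewer than $d$ integer vectors of length at most $NM$. We complete it to $d$ independent vectors by coordinate vectors. Then~\eqref{eq:DC} and Cramer's rule give $|Fx|\ge(NM)^{-C}|x|$ on $V(M)$. Thus $V(M)$ contains at most $(NM)^{C_0}$ integer points with $|Fx|\le2$, for some integer $C_0$.

Set $M_0=1$ and $M_{j+1}=4Q(NM_j)^{C_0}$. There is $j<d$ with $V(M_j)=V(M_{j+1})$. Any $M_{j+1}$ consecutive indices then contain at most $M_{j+1}/(4Q)$ elements of $\mathcal I$. If $L\ge M_d$, this gives $|\mathcal I|\le L/(2Q)$, a contradiction.
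\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}
We prove the following claim by induction on $0\le r<d$: \emph{there is $c_r$ such that, if $W$ has dimension at most $r$ and complexity at most $N$, every $N$-chain in the $N^{-c_r}$-neighborhood of $W$ has fewer than $N^{c_r}$ points.} The proposition follows by taking $W=\partial Z$, since $Z$ lies within distance $C|Z|^{1/d}$ of $\partial Z$.

For $r=0$, the set $W$ has at most $N^C$ points. Among $N^C+1$ consecutive points of a chain, two would be within $2N^{-c_0}$ of each other. This contradicts~\eqref{eq:DC1} if $c_0$ is large. We treat $r\ge1$ in three steps.

\step1 A set of smaller dimension.\\
By Lemma~\ref{lem:graph}, $W$ is the union of a set $W_0$ of dimension less than $r$ and of $N^C$ graphs of maps $g_\nu:U_\nu\to\R^{d-r}$ with $|\nabla g_\nu|\le d$. We write $x=(\pi x,\pi^\perp x)$ for the splitting of coordinates attached to $\nu$. Given $\sigma>0$ and $v_1,\dots,v_d\in\R^d$, define the slabs
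\[W_\nu^\sigma=\{x:\pi x\in U_\nu,\ |\pi^\perp x-g_\nu(\pi x)|\le2d\sigma\}\]
and the open sets
\[U_\nu^*=\{y\in U_\nu:y+\pi v_j\in U_\nu,\ |g_\nu(y+\pi v_j)-g_\nu(y)-\pi^\perp v_j|<5d\sigma\ \text{for all $j$}\}.\]
Let $W^*$ be the union of $W_0$ and of the frontiers of the graphs of $g_\nu$ over $U_\nu$ and over $U^*_\nu$. It has dimension less than $r$ and complexity at most $N_1=N^C$, regardless of $\sigma$ and of the $v_j$. For $U\in\{U_\nu,U_\nu^*\}$ and $y\in U$, following a segment to the nearest point of $\partial U$ gives
\begin{equation}\label{eq:front}
B_t(y)\not\subset U\quad\Longrightarrow\quad\dist\big((y,g_\nu(y)),W^*\big)\le2dt.
\end{equation}
We set $L_1=\lceil N_1^{c_{r-1}}\rceil$ and $\rho=(100d^2L_1)^{-1}$.

\step2 Recurrence.\\
Classify the points $x\in B_1$ by the cube containing $x$ in a grid of cubes of diameter $\rho$, and by the pattern
\[\{(k,\nu):|k|\le NL_1,\ x+Fk\in W_\nu^\sigma\}.\]
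By (S2) there are at most $Q=N^C$ classes, whatever $\sigma$ is. Take an integer $L\le N^C$ as in Lemma~\ref{lem:rank}. Then take $\sigma=N^{-c_r}$, with $c_r$ so large that $\sigma\le\rho$, that $\sigma(NL)^\tau$ is small, and that $N^{c_r}\ge L+L_1$.

Suppose that a chain of $L+L_1$ points lies in the $\sigma$-neighborhood of $W$. Apply Lemma~\ref{lem:rank} to the largest class among its first $L$ points. We obtain $x_{i_0},\dots,x_{i_d}$ in one class such that the vectors $v_j=x_{i_j}-x_{i_0}$ satisfy
\[|v_j|\le\rho,\qquad|\det(v_1,\dots,v_d)|\ge\kappa(NL)^{-\tau}.\]
Let $x$ be a point of the subchain $x_{i_0},\dots,x_{i_0+L_1}$. As the patterns agree, $x\in W^\sigma_\nu$ implies $x+v_j\in W^\sigma_\nu$ for all $j$, and hence $\pi x\in U_\nu^*$.

\step3 Conclusion.\\
We claim that $U_\nu^*$ contains no ball $B_{2d\rho}(y)$. Let $e$ be a unit vector with $\pi e=0$. Its coordinates in the basis $(v_j)$ are $O((NL)^\tau)$. By rounding the coordinates of $te$, $0\le t\le1$, we obtain a walk from $0$ with $O((NL)^\tau)$ steps $\pm v_j$. It stays within $d\rho$ of the segment $[0,e]$ and ends at a point $e'$ with $|e'-e|\le d\rho$. If $B_{2d\rho}(y)\subset U_\nu^*$, we may sum the inequalities defining $U_\nu^*$ along the walk:
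\[|g_\nu(y+\pi e')-g_\nu(y)-\pi^\perp e'|\lesssim\sigma(NL)^\tau.\]
The left side is at least $1-d\rho-d^2\rho\ge\frac12$, which contradicts the choice of $\sigma$.

By the claim and~\eqref{eq:front}, a point of the subchain that lies in a slab is within $6d^2\rho$ of $W^*$. A point in no slab is within $\sigma$ either of $W_0$ or of a point $(y,g_\nu(y))$ with $B_\sigma(y)\not\subset U_\nu$, so it is within $3d\sigma$ of $W^*$. The subchain thus has more than $N_1^{c_{r-1}}$ points, all in the $N_1^{-c_{r-1}}$-neighborhood of $W^*$. This contradicts the induction hypothesis.\qed

\section{Construction of Bloch waves}\label{sec:Bloch}
We now prove Theorem~\ref{th:Bloch}. Parameters are chosen in the following order: a large $b\ge2$ depending only on $F$; an order of accuracy $m$; a large integer $P$ depending on $b$ and $m$; the truncation order $r=P+2$; and finally a small $h$. To a scale $N\ge1/h$ we attach the resolution $\eta=N^{-P}$.

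\subsection{Good energies}
Set $G_y(z)=(T_y-z)^{-1}$ and $G_y^N(z)=(T_y^N-z)^{-1}$. An operator on $\ell^2(\Gamma_y)$ has \emph{range} $w$ if its entries vanish for $|k-l|>w$.

\begin{defin}
An energy $E\in[0,2]$ is \emph{$N$-good} if $G_y(z)$ is within $\eta^{4b}$ of an operator of range $N$ whenever $y\in B_K$, $|\operatorname{Re}z-E|\le\eta^{1/2}$, and $\eta^{4b}\le\im z\le\eta$.
\end{defin}

For such $z$, let $B$ be the approximating operator. Then $B\delta_0$ is supported in $\Lambda_N$ and $(T_y^N-z)B\delta_0=\delta_0+O(\eta^{4b})$. Hence
\begin{equation}\label{eq:comp}
\|(G_y(z)-G_y^N(z))\delta_0\|\lesssim\eta^{4b}/\im z.
\end{equation}

\begin{prop}[Multiscale analysis]\label{prop:msa}
Every $E\in[0,2]$ is $h^{-1}$-good. For each $N\ge1/h$ there is a Borel set $\mathcal B_N$, with $|\mathcal B_N|\lesssim\eta^{1/4}$, such that every $E\in[0,2]\setminus\mathcal B_N$ within $\eta^{1/2}$ of an $N$-good energy is $N^b$-good.
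\end{prop}

\begin{prop}[Eigenvectors]\label{prop:eig}
Let $\Omega_0=\{y\in\Oc:e_0(y)\ge\frac9{10}\}$, which contains $B_{1/4}$. There are $\Omega_\infty\subset\Omega_0$, $\tilde e\in C^2(\Oc)$, and a measurable family $(u_y)_{y\in\Omega_\infty}$ with $T_yu_y=\tilde e(y)u_y$, such that
\[|\Omega_0\setminus\Omega_\infty|+\|\tilde e-e_0\|_{C^2(\Oc)}+\sup_{y\in\Omega_\infty}\|\langle k\rangle^{2m}(u_y-\delta_0)\|\le h^{2m}.\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:msa}}
The first claim holds because $T_y$ is diagonal up to $O(h^\infty)$. For the second, set
\[Z_E=\{y\in B_K:\|G^N_y(E+i\eta)\delta_0\|\ge\eta^{-3/4}\},\qquad\mathcal B_N=\{E:|Z_E|>\eta^{1/4}\}.\]
Since $\int\|G^N_y(E+i\eta)\delta_0\|^2dE=\pi/\eta$, we have $\int|Z_E|\,dE\lesssim\eta^{1/2}$, and so $|\mathcal B_N|\lesssim\eta^{1/4}$. Let $E$ be as in the statement, put $z=E+i\eta$, and fix $y$.

\step1 Improved accuracy.\\
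Let $B_0$ have range $N$ and satisfy $\|G(z)-B_0\|\le\eta^{4b}$, and let $T'$ be the truncation of $T$ to range $N$. Then $X_0=1-(T'-z)B_0$ has range $2N$ and norm at most $\frac12$, and $(T'-z)^{-1}=B_0\sum_iX_0^i$. Keeping the terms with $i\le N/3$, we get an operator $B$ of range $w=N^2$ such that $\|G(z)-B\|=O(N^{-\infty})$.

\step2 Resonant sites.\\
Let $S=\{k:y+\omega k\in Z_E\}$ and $S^c=\Gamma_y\setminus S$. The set $hZ_E\subset B_1$ has complexity $N^C$ and measure at most $N^{-P/4}$. For $P$ large, Proposition~\ref{prop:sep} splits $S$ into clusters of diameter at most $N^{C_1}$, at mutual distances larger than $w^2$. Here $C_1\ge4$ depends only on $F$.

For $k\in S^c$, covariance and~\eqref{eq:comp} give $\|B\delta_k\|\le2\eta^{-3/4}$. By Schur's test, $\eta\|B\one_{S^c}\|\lesssim w^n\eta^{1/4}$, which is small.

\step3 Inversion.\\
Let $|\operatorname{Re}z'-E|\le\eta^{b/2}$ and $\eta^{4b^2}\le\im z'\le\eta^b$, so that $|z-z'|\le2\eta$. We have
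\[G(z')=\big(1+(z-z')G(z)\big)^{-1}G(z),\qquad\big(1+(z-z')G(z)\big)^{-1}=(T-z)G(z').\]
Thus $U=1+(z-z')B$ is invertible, $\|U^{-1}\|$ is bounded by a fixed power of $N$, and $G(z')=U^{-1}B+O(N^{-\infty})$. Moreover $\|U\|\le4$ and $\|(U-1)\one_{S^c}\|\le\frac12$.

Write $U$ in blocks, with index $1$ for $S$ and index $2$ for $S^c$. A Neumann series approximates $U_{22}^{-1}$ to $O(2^{-w})$ by an operator $V$ of range $w(w-2)$. The inverse of the Schur complement $U_{11}-U_{12}U_{22}^{-1}U_{21}$ is a block of $U^{-1}$. Hence $U_{11}-U_{12}VU_{21}$ is invertible too, and the two inverses differ by $O(N^{-\infty})$. The latter operator has range $w^2$, so it does not couple different clusters, and its inverse has range $N^{C_1}$. By the block inversion formula, $G(z')$ is within $O(N^{-\infty})$ of an operator of range $N^{C_1}+3w^2$. This proves that $E$ is $N^b$-good if $b\ge C_1+1$.\qed

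\subsection{Proof of Proposition~\ref{prop:eig}}
Set $N_j=h^{-b^j}$ and
\[\eta_j=N_j^{-P},\qquad g_j=\eta_j^{0.9},\qquad t_j=\eta_j^{0.8},\qquad\rho_j=\eta_j^{0.1}.\]
We construct decreasing measurable sets $\Omega_j$, semi-algebraic functions $e_j$ on $B_K$ of complexity at most $N_j$, and functions $\tilde e_j\in C^2(\Oc)$, such that:
\begin{enumerate}[(a)]
\item $\tilde e_j=e_j$ in a neighborhood of $\Omega_j$, and $\|\tilde e_{j}-\tilde e_{j-1}\|_{C^2}\lesssim\eta_{j-1}^{0.6}$ if $j\ge1$;
\item for $y\in\Omega_j$, the energy $e_j(y)$ is $N_j$-good;
\item for $y\in\Omega_j$, there is a unit vector $u_j\in\ell^2(\Lambda_{N_j})$ with $\|(T_y-e_j(y))u_j\|\le\eta_j$.
\end{enumerate}
For $j=0$ this holds with $\tilde e_0=e_0$ and $u_0=\delta_0$, by Propositions~\ref{prop:red} and~\ref{prop:msa}. By (a), the functions $\tilde e_j$ are uniformly concave. Therefore, for $y,y'\in\Oc$ and any Borel set $\mathcal B$,
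\begin{equation}\label{eq:conc}
|\nabla\tilde e_j(y)-\nabla\tilde e_j(y')|\gtrsim|y-y'|,\qquad|\{\tilde e_j\in\mathcal B\}|\lesssim|\mathcal B|^{1/2}.
\end{equation}
For the second bound, work on parallel lines and treat separately the interval where the derivative is smaller than $|\mathcal B|^{1/2}$ in modulus. The proof has five steps.

\step1 Exceptional sets.\\
Assume (a)--(c) at level $j$, and write $N,\eta,g,t,\rho$ without index. Let $s_1(y,E)\le s_2(y,E)$ be the two smallest singular values of the restriction of $T_y^{4N}-E$ to $\ell^2(\Lambda_{2N})$, with $s_2=\infty$ if that space is a line. On that space, $T_y^{4N}$ and $T_y$ differ by $O(N^{-\infty})$. Define $e_{j+1}(y)$ as the smallest minimizer of $s_1(y,\cdot)$ on $[e_j(y)-2\eta,e_j(y)+2\eta]$, and set
\[\Sigma_j=\{y\in B_K:s_2(y,e_j(y))\le g\}.\]
The numbers $s_1^2,s_2^2$ are the two smallest roots of a characteristic polynomial. By (S1), $e_{j+1}$ and $\Sigma_j$ have complexity $N^C$, which is at most $N_{j+1}$ for $b$ large.

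By (S2), the eigenvalues of $T_x^N$ are described by $N^C$ semi-algebraic functions of $x$, of complexity $N^C$, which we call branches. Let $\mathcal F_j$ consist of the branches of $T^{N_j}$ and of $T^{N_{j+1}}$, of $e_{j+1}$, and of the translates $e_j(\cdot-\omega k)$ with $|k|\le2N$. All are extended by zero. Lemma~\ref{lem:flat} gives a set $Z_j\subset B_K$ with $|Z_j|\le N_{j+1}^C\rho$ such that, for $x\in B_K\setminus Z_j$, all $\phi,\phi'\in\mathcal F_j$ are $C^2$ on $B_\rho(x)$ and
\begin{equation}\label{eq:flat}
|\phi(x)-\phi'(x)|\le2t\quad\Longrightarrow\quad\sup_{B_\rho(x)}|\nabla^i(\phi-\phi')|\lesssim t\rho^{-i}\quad(i\le2).
\end{equation}
Let $\Omega_j'$ be the set of $y\in\Omega_j$ such that $\dist(y,\partial\Sigma_j)>\rho$ and $y+\omega k\notin Z_j$ for all $|k|\le2N$. By (S4), for $P$ large, both $|Z_j|$ and $|\Omega_j\setminus\Omega_j'|$ are at most $\eta^{1/20}$. We set
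\[Y_j=\Omega_j'\cap\Sigma_j,\qquad\Omega_j''=\Omega_j'\setminus\Sigma_j.\]
The measure of $Y_j$ will be estimated only in Step~5.

\step2 Continuation on $\Omega_j''$.\\
Let $y\in\Omega_j''$ and $\sigma=\eta^{4b}$. By (c), the spectral measure of $u_j$ gives mass at least $\frac34$ to $[e_j-2\eta,e_j+2\eta]$. For some $E$ in this interval, it therefore gives mass at least $2\sigma$ to $[E-\sigma,E+\sigma]$. The vector $v=G_y(E+i\sigma)u_j$ then satisfies $\|v\|\ge\sigma^{-1/2}$ and $\|(T_y-E)v\|\le1$. By (b), it is within $\sigma$ of $\ell^2(\Lambda_{2N})$. Hence $s_1(y,e_{j+1})\le s_1(y,E)\le3\eta^{2b}$, and the corresponding singular vector $u_{j+1}$ satisfies (c).

Both $u=u_j$ and $u=u_{j+1}$ satisfy $\|(T_y^{4N}-e_j)u\|\le3\eta$. Since $s_2(y,e_j)>g$, both are within $3\eta/g$ of the first singular direction at the energy $e_j$. For a suitable choice of phase,
\begin{equation}\label{eq:incr}
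\|u_{j+1}-u_j\|\lesssim\eta_j^{0.1}.
\end{equation}
The vector $u_{j+1}$ is unique up to this phase, so it can be chosen measurably.

Take a cut-off $\vartheta$ that equals $1$ near $\Omega_j''$, is supported in its $\frac34\rho$-neighborhood, and satisfies $|\nabla^i\vartheta|\lesssim\rho^{-i}$. Set
\[\tilde e_{j+1}=\tilde e_j+\vartheta(e_{j+1}-e_j),\qquad\Omega_{j+1}=\{y\in\Omega_j'':e_{j+1}(y)\notin\mathcal B_{N_j}\}.\]
Then (a) follows from~\eqref{eq:flat}, and (b) from Proposition~\ref{prop:msa}. This completes the construction, and~\eqref{eq:conc} yields
\begin{equation}\label{eq:loss}
|\Omega_j|\le|\Omega_{j+1}|+|Y_j|+C\eta_j^{1/20}.
\end{equation}

\step3 Each point of $Y_j$ carries two states.\\
Let $\mu_x$ be the spectral measure of $T_x$ at $\delta_0$, and let $\mm=dx\,\mu_x(dE)$ on $B_K\times\R$. For measurable $Y\subset\Omega_j'$, set
\[X_j(Y)=\{(y+\omega k,E):y\in Y,\ k\in\Lambda_{2N_j}(y),\ |E-e_j(y)|\le t_j\}.\]
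Different $k$ give disjoint parts of this set. Indeed, suppose that $(x,E)$ has two representations, $x=y+\omega k=y'+\omega l$. Then $|e_j(y)-e_j(y')|\le2t_j$ and $x\notin Z_j$. By~\eqref{eq:flat} and~\eqref{eq:conc}, $|\omega(k-l)|=|y-y'|\lesssim\eta_j^{0.7}$. For $P$ large, \eqref{eq:DC1} forces $k=l$.

By covariance, $\mu_{y+\omega k}$ is the spectral measure of $T_y$ at $\delta_k$. Therefore
\[\mm(X_j(Y))=\int_Y\operatorname{tr}\Big(\one_{\Lambda_{2N_j}}\one_{[e_j(y)-t_j,e_j(y)+t_j]}(T_y)\one_{\Lambda_{2N_j}}\Big)dy.\]
In an orthonormal family in $\ell^2(\Lambda_{2N_j})$, each vector $u$ with $\|(T_y-e_j)u\|\le2g_j$ contributes at least $1-4g_j^2/t_j^2$ to the trace. There is one such vector for $y\in\Omega_j'$, and there are two for $y\in Y_j$. Thus
\begin{equation}\label{eq:mass}
\mm(X_j(\Omega_j'))\ge|\Omega_j|-C\eta_j^{1/20},\qquad\mm(X_j(Y_j))\ge2|Y_j|-C\eta_j^{1/5}.
\end{equation}

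\step4 No state is counted twice.\\
Let $\mathcal G_i$ be the open $\eta_i^{1/2}$-neighborhood of the set of $N_i$-good energies, and let
\[\mathcal N_i=(Z_i\times\R)\cup\{(x,E):E\in\mathcal G_i,\ \dist(E,\operatorname{spec}T_x^{N_i})>\eta_i\}.\]
For $(x,E)$ in the second set, \eqref{eq:comp} gives $\im G_x(E+i\eta_i^3)(0,0)\le2\eta_i$, and so $\mu_x([E-\eta_i^3,E+\eta_i^3])\le4\eta_i^4$. For fixed $x$, the set of these $E$ is covered by $C\eta_i^{-3}$ such intervals. Hence $\mm(\mathcal N_i)\lesssim\eta_i^{1/20}$. We claim that
\begin{equation}\label{eq:disj}
X_j(Y_j)\cap X_{j'}(\Omega_{j'}')\subset\bigcup_{i\ge j}\mathcal N_i\qquad\text{for $j<j'$}.
\end{equation}

Suppose that $(x,E)$ belongs to the left side but not to the right side. Write $x=y+\omega k=y'+\omega l$, with $y\in Y_j$ and $y'\in\Omega_{j'}'$. For $j\le i\le j'$ we have
\[|E-e_i(y')|\le t_{j'}+2\sum_{i'\ge i}\eta_{i'}<\eta_i^{1/2},\]
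so $E\in\mathcal G_i$ by (b). Since $(x,E)\notin\mathcal N_i$, some branch $\phi_i$ of $T^{N_i}$ satisfies $|\phi_i(x)-E|\le\eta_i$. We apply~\eqref{eq:flat} at $x$ to each pair of consecutive functions in the list
\[e_j(\cdot-\omega k),\ \phi_j,\ \phi_{j+1},\ \dots,\ \phi_{j'},\ e_{j'}(\cdot-\omega l).\]
This gives $|\nabla e_j(y)-\nabla e_{j'}(y')|\lesssim\eta_j^{0.7}$. By (a) and~\eqref{eq:conc}, $|y-y'|\le C\eta_j^{0.6}<\rho_j$. But $y\in\Sigma_j$ lies at distance more than $\rho_j$ from $\partial\Sigma_j$, while $y'\in\Omega_{j+1}$ lies outside $\Sigma_j$. This contradiction proves~\eqref{eq:disj}.

\step5 Conclusion.\\
All the sets $X_j$ lie in $B_K\times[\frac9{10}-2t_0,\infty)$. The measure $\mu_x$ has mean $T_x(0,0)$ and variance $O(h^\infty)$. By Chebyshev's inequality, Proposition~\ref{prop:red}(iv), and~\eqref{eq:conc}, this region has $\mm$-measure at most $|\Omega_0|+Ct_0^{1/2}$. Hence~\eqref{eq:mass} and~\eqref{eq:disj} give, for every $j'$,
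\[2\sum_{j<j'}|Y_j|+|\Omega_{j'}|\le|\Omega_0|+C\eta_0^{1/20}.\]
On the other hand, summing~\eqref{eq:loss} gives
\[|\Omega_0|\le\sum_{j<j'}|Y_j|+|\Omega_{j'}|+C\eta_0^{1/20}.\]
It follows that $\sum_j|Y_j|\lesssim\eta_0^{1/20}$, and then that $\Omega_\infty=\bigcap_j\Omega_j$ satisfies $|\Omega_0\setminus\Omega_\infty|\lesssim h^{P/20}$.

By (a), $\tilde e_j$ converges in $C^2$. By~\eqref{eq:incr}, $\|\langle k\rangle^{2m}(u_{j+1}-u_j)\|\lesssim N_j^{2m-P/10}$ on $\Omega_\infty$. By (c), the limits form an eigenpair. The stated bounds hold for $P\ge50m$.\qed

\subsection{Proof of Theorem~\ref{th:Bloch}}
For $\xi=hy\in B_{h/4}$, set $\lambda^h(\xi)=h^2(1/\tilde e(y)-1)$, so that $\|\lambda^h-\check\lambda^{[r]}\|_{C^2}\lesssim h^{2m}$. Let $\Omega^h=B_{h/4}\cap h\Omega_\infty$.

For $\xi\in\Omega^h$, Proposition~\ref{prop:red}(iii) shows that $\Psi_\xi=\|\psi_\xi^{[r]}\|J_yu_y$ is an eigenfunction of $\Lc_\xi$ with eigenvalue $\lambda^h(\xi)$. The difference $v=\Psi_\xi-\psi_\xi^{[r]}$ satisfies $\|v\|\lesssim h^{2m}$ by Propositions~\ref{prop:red}(iv) and~\ref{prop:eig}, and $\|v\|_{0,2m}\lesssim1$ because $J_y$ is local. Interpolation gives $\|v\|_{0,m}\lesssim h^m$. The equations for $\Psi_\xi$ and $\psi_\xi^{[r]}$ then give $\|(1+h^{-2}\Lc_\xi)v\|_{-1,m}\lesssim h^m$, and~\eqref{eq:Rreg} yields $\|v\|_{1,m}\lesssim h^m$.

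We now let $h$ run over the dyadic numbers below a small $h_0$, and let $m=m(h)$ tend to infinity slowly enough. The resulting objects satisfy, for every fixed $m$,
\[|B_{h/4}\setminus\Omega^h|+\|\lambda^h-\check\lambda^{[m+2]}\|_{C^2(B_{h/4})}+\sup_{\Omega^h}\|\Psi_\xi-\psi^{[m]}_\xi\|_{1,m}=O(h^{m+1}).\]
Take a smooth dyadic partition of unity with $\vartheta_h$ supported in $\{\frac h{16}<|\xi|<\frac h4\}$, and set
\[\lambda(\xi)=\xi\cdot\bar\Aa\xi+\sum_{h\le h_0}\vartheta_h(\xi)\big(\lambda^h(\xi)-\xi\cdot\bar\Aa\xi\big).\]
This function is $C^2$ and comparable to $|\xi|^2$. Let $\Omega$ be the set of $\xi$ with $0<|\xi|<h_0/16$ that belong to $\Omega^h$ for each $h$ with $\vartheta_h(\xi)\ne0$. Two eigenfunctions close to $1$ are not orthogonal, so the corresponding values $\lambda^h(\xi)$ all equal $\lambda(\xi)$. We keep the eigenfunction attached to the largest such $h$. Similarly, comparing $\Psi_{-\xi}$ with $\overline{\Psi_\xi}$ shows that $\lambda$ is even on $\Omega\cap(-\Omega)$. We finally replace $\Omega$ by this set and $\lambda$ by its even part.\qed

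\section{Two-scale expansion for all times}
It remains to pass from Bloch waves to the wave flow, and to examine the endpoint.

\subsection{Proof of Theorem~\ref{th:main}}
Take $\lambda$ and $\Omega$ from Theorem~\ref{th:Bloch}. Define $\beta\in[2,\infty)$ by $\frac1\beta=\frac1p-\frac12$, and set $m=d+\beta(\ell+1)$, $m'=\tau m+n$, and $s=m'+n$.

\step1 Bounds on $I$.\\
For $c>0$ small, depending on $\ell$ and $p$, let
\[\Omega'=\{\xi\in\Omega\cap B_c:|\xi+Fk|\ge c|k|^{-m'}\text{ for all $k\ne0$}\}.\]
Then $\|\Psi_\xi-\psi^{[\ell]}_\xi\|_{1,s}\lesssim|\xi|^{\ell+1}$ on $\Omega'$. By~\eqref{eq:DC1}, the ball removed around $-Fk$ meets $B_h$ only if $|k|\gtrsim h^{-1/\tau}$. Summing the volumes, we get
\begin{equation}\label{eq:dens}
|B_h\setminus\Omega'|\lesssim h^m\qquad\text{for all $h>0$}.
\end{equation}

The Fourier transform of $I[\varphi]$ at $\xi$ is $\sum_ke^{ik\cdot\theta}\hat\varphi_{\xi-Fk/\e}(k)$. The sum $\sum_k\langle\xi-Fk/\e\rangle^{-2d}\langle k''\rangle^{-2n}$ is uniformly bounded. By the Cauchy--Schwarz inequality, for any symbol $M$,
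\[\|M(\nabla)I[\varphi]\|_{L^2}^2\lesssim\int\langle\xi\rangle^{2d}\sum_k\langle k''\rangle^{2n}|M(\xi+Fk/\e)|^2|\hat\varphi_\xi(k)|^2\,d\xi.\]
If $\e\xi\in\Omega'$, then $|\xi+Fk/\e|\gtrsim|\xi|\langle Fk\rangle\langle k''\rangle^{-m'}$ for all $k$. Writing $\one_\e(\xi)=\one_{\Omega'}(\e\xi)$, we deduce
\begin{align}
\|I[\varphi]\|_{H^1}&\lesssim\e^{-1}\big\|\langle\xi\rangle^{d+1}\|\varphi_\xi\|_{1,s}\big\|_{L^2_\xi},\label{eq:I1}\\
\|I[\one_\e\varphi]\|_{\dot H^{-1}}&\lesssim\big\||\xi|^{-1}\langle\xi\rangle^{d}\|\varphi_\xi\|_{-1,s}\one_\e\big\|_{L^2_\xi}.\label{eq:I2}
\end{align}

\step2 An approximate solution whose defect is local in $f$.\\
Fix $t$ and let $\Phi(\xi)=\sum_{i\le2\ell+1}\int_0^t|\partial_t^i\hat f(\xi)|$. At time $t$ we have $|\partial_t^i\hat f|\le\Phi$ for $i\le2\ell$, and Duhamel's formula gives $|\xi||\hat{\bar u}_\e|+|\partial_t\hat{\bar u}_\e|\lesssim\Phi$. With all correctors evaluated at $\e\xi$, set
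\[\tilde\sigma=\one_\e\gamma_\ell\Big(\Psi\,\hat{\bar u}_\e+\sum_{j=0}^{\ell-1}(-1)^j\e^{2j+2}\zeta^{j,[\ell]}\partial_t^{2j}\hat f\Big).\]
Since $\Psi$ is an exact eigenfunction, $(\partial_t^2+\e^{-2}\Lc_{\e\xi})\tilde\sigma=\one_\e(\hat f+\gamma_\ell\varrho)$, where
\begin{multline*}
\varrho=\big(\Psi+\Lc\zeta^{0,[\ell]}-\gamma_\ell^{-1}\big)\hat f+\sum_{j=1}^{\ell-1}(-1)^j\e^{2j}\big(\Lc\zeta^{j,[\ell]}-\zeta^{j-1,[\ell]}\big)\partial_t^{2j}\hat f\\
+(-1)^{\ell-1}\e^{2\ell}\zeta^{\ell-1,[\ell]}\partial_t^{2\ell}\hat f.
\end{multline*}
By~\eqref{eq:formal}, the expressions in parentheses are $O(|\e\xi|^{\ell+1})$ in $\|\cdot\|_{-1,s}$, and $\zeta^{\ell-1,[\ell]}=O(|\e\xi|)$. Thus, for $\e\xi\in\Omega'$,
\[\int_0^t\|(\varrho,\partial_t\varrho)\|_{-1,s}\lesssim\e^{\ell+1}|\xi|\langle\xi\rangle^\ell\Phi.\]

The function $z=u_\e-I[\tilde\sigma]$ is the ancient solution of~\eqref{eq:wave} with impulse $g=I[(1-\one_\e)\hat f-\one_\e\gamma_\ell\varrho]$. Duhamel's formula and one integration by parts in time, as in~\cite[Lemma~B.1]{DGR}, give
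\[\|(z,Dz)^t\|_{L^2}\lesssim\|(g,\partial_tg)\|_{L^1((0,t);\dot H^{-1})}.\]
By~\eqref{eq:I2}, the right side is at most a constant times
\[\e^{\ell+1}\|\langle\xi\rangle^{\ell+d}\Phi\|_{L^2}+\|(1-\one_\e)|\xi|^{-1}\Phi\|_{L^2}.\]

\step3 Conclusion.\\
Comparing $\tilde\sigma$ with~\eqref{eq:S}, we find at time $t$
\[\|\tilde\sigma-\sigma\|_{1,s}+\|\partial_t(\tilde\sigma-\sigma)\|_{1,s}\lesssim\big(\e^{\ell+1}+(1-\one_\e)|\xi|^{-1}\big)\langle\xi\rangle^{\ell+1}\Phi.\]
By~\eqref{eq:I1} and Step~2, the left side of~\eqref{eq:main} is bounded by a constant times
\begin{equation}\label{eq:final}
\Big\|\big(\e^\ell+\e^{-1}(1-\one_\e)|\xi|^{-1}\big)\langle\xi\rangle^{\ell+d+2}\Phi\Big\|_{L^2}.
\end{equation}
By~\eqref{eq:dens}, $\int_{B_\rho}(1-\one_\e)\lesssim\e^{\beta(\ell+1)}\rho^m$ for all $\rho>0$. A sum over dyadic shells then gives
\[\Big\|\big(\e^\ell+\e^{-1}(1-\one_\e)|\xi|^{-1}\big)\langle\xi\rangle^{-\ell-d-1}\Big\|_{L^\beta}\lesssim\e^\ell.\]
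By H\"older's inequality, \eqref{eq:final} is $O(\e^\ell\|\langle\xi\rangle^q\Phi\|_{L^{p'}})$. The Minkowski and Hausdorff--Young inequalities now yield~\eqref{eq:main}.\qed

\subsection{Proof of Proposition~\ref{prop:end}}
Let $M(\xi,A)$ be the mass of the largest atom of the spectral measure of $\Lc_\xi$ at the constant function $1$. By~\eqref{eq:R}, $(1+\Lc_\xi)^{-1}$ is norm continuous in $(\xi,A)$, so $M$ is upper semicontinuous.

\step1 If the endpoint estimate holds, then $M(\xi,A)\ge1-C|\xi|$ for almost every small $\xi$.\\
Take $f=f_1(t)f_2(x)$ with $\hat f_2$ supported in $\{1\le|\xi|\le2\}$, where $\nu=\e^{-1}\lambda(\e\xi)^{1/2}\simeq1$. Let $f_1\ge0$ have integral $1$ and such a short support in $(0,1)$ that $|\hat f_1(\nu)|\ge\frac12$. Put $c_t(E)=\int\cos((t-t')\sqrt E)f_1(t')\,dt'$. For $t\ge1$, the average over $\theta$ of $\partial_t(u_\e-S_\e^1[\bar u_\e,f])$ is obtained from $f_2$ by the Fourier multiplier
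\[\langle1,c_t(\e^{-2}\Lc_{\e\xi})1\rangle-\gamma_1(\e\xi)c_t(\nu^2).\]
By assumption this is $O(\e)$ for almost every $\xi$ in the shell, uniformly in $t\ge1$. We multiply by $e^{-it\nu}$ and take the Ces\`aro mean as $t\to\infty$. The atom at $\lambda(\e\xi)$ thus has mass $\gamma_1(\e\xi)+O(\e)=1-O(\e)$.

\step2 Generic failure.\\
Let $\delta>0$ be small, depending only on $\alpha$. Let $\mathcal U_j$ be the open set of $A$ such that $M(\xi,A)<1-\delta$ for some $0<|\xi|<1/j$. For such $A$, this inequality holds on an open set of $\xi$. By Step~1 and Baire's theorem, it suffices to show that $\mathcal U_j$ is dense.

Fix $A$. As $n>d$, there is a sequence of $k\ne0$ with $\xi=-\frac12Fk\to0$. Set $A'=A+2\beta\cos(k\cdot\theta)\operatorname{Id}$, with $\beta>0$ tending to $0$ so fast that $A'\to A$ in $C^\infty$. It is enough to show that, for $k$ large, $M(\xi,A)$ and $M(\xi,A')$ are not both at least $1-\delta$.

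Otherwise the two operators have unit eigenfunctions $v,v'$ within $2\sqrt\delta$ of $1$. Their eigenvalues $E,E'$ are at most $2|\xi|^2$, because both quadratic forms are at most $|\xi|^2$ at the function $1$. Let $\Xi=\xi+\Dc_0\psi_\xi^{[1]}$, with the corrector of $A$. This field is real and linear in $\xi$, and $|\xi|\le\|\Xi\|\le\alpha^{-1/2}|\xi|$. Testing the equations for $v-\psi_\xi^{[2]}$ and $v'-\psi_\xi^{[2]}$ with these same functions, we get
\[\|\Dc_\xi v-\Xi\|+\|\Dc_\xi v'-\Xi\|\le(C_\alpha\delta^{1/4}+o(1))|\xi|.\]
The function $\tilde v=e^{ik\cdot\theta}\bar v$ satisfies $\Dc_\xi\tilde v=-e^{ik\cdot\theta}\overline{\Dc_\xi v}$, and is also an eigenfunction with eigenvalue $E$. For $\varphi\in\{v,\tilde v\}$ we therefore have
\[(E'-E)\langle\varphi,v'\rangle=2\beta\langle\Dc_\xi\varphi,\cos(k\cdot\theta)\Dc_\xi v'\rangle.\]
With $\varphi=v$, this gives $|E'-E|\le C_\alpha\beta|\xi|^2$. With $\varphi=\tilde v$, the left side is then at most $C_\alpha\sqrt\delta\,\beta|\xi|^2$ in modulus. The right side equals $-\beta\,\E[(1+e^{-2ik\cdot\theta})\Dc_\xi v\cdot\Dc_\xi v']$. By the Riemann--Lebesgue lemma, its modulus is at least $(1-C_\alpha\delta^{1/4}-o(1))\beta|\xi|^2$. This is a contradiction for small $\delta$.\qed

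\appendix
\section{Semi-algebraic sets}\label{app}
A set has \emph{complexity} at most $N\ge2$ if it is a Boolean combination of sign conditions on at most $N$ real polynomials of degree at most $N$. The complexity of a function is that of its graph. We use the following facts, in which $C$ depends only on the number of variables. See~\cite{BPR} for (S1) and (S2), \cite{BCR} for (S3), and~\cite{W} for (S4).
\begin{enumerate}[(S1)]
\item A set defined from $N$ sets of complexity $N$, by a first-order formula with a bounded number of free and quantified variables, has complexity $N^C$. This applies to closures, boundaries, derivatives, and smallest minimizers.
\item Any $N$ sets of complexity $N$ admit an adapted cylindrical decomposition into $N^C$ cells of complexity $N^C$. In particular they define at most $N^C$ membership patterns, and each meets a line in at most $N^C$ intervals.
\item The frontier $\overline W\setminus W$ of a nonempty set $W$ has smaller dimension than $W$. Outside a subset of smaller dimension, a semi-algebraic set is a $C^2$ manifold and a semi-algebraic function is $C^2$.
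\item If $W\subset\R^d$ has complexity $N$ and dimension less than $d$, and if $\rho\le1$, then the $\rho$-neighborhood of $W$ meets $B_K$ in a set of measure $O_K(N^C\rho)$.
\end{enumerate}

\begin{lem}\label{lem:graph}
A set $W\subset\R^d$ of complexity $N$ and dimension at most $r$, where $1\le r<d$, is the union of a set of dimension less than $r$ and of $N^C$ graphs, all of complexity $N^C$. Each graph is that of a $C^1$ map $g$ with $|\nabla g|\le d$, defined on an open subset of a coordinate $r$-plane.
\end{lem}

\begin{proof}
For each coordinate $r$-plane, consider the points near which $W$ is a $C^1$ manifold of dimension $r$, and where the corresponding Pl\"ucker coordinate of the tangent space has maximal modulus. Take a cylindrical decomposition of this set, with these $r$ coordinates first. The projection on the plane has discrete fibers, so the $r$-dimensional cells are graphs over open sets. The partial derivatives are ratios of Pl\"ucker coordinates, and hence are bounded by $1$. What remains of $W$ has smaller dimension.
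\end{proof}

\begin{lem}\label{lem:flat}
Let $\phi:\R^d\to\R$ have complexity $N$, and let $t,\rho\in(0,1)$. For $x\in B_K$ outside a set of measure $O_K(N^C\rho)$, the function $\phi$ is $C^2$ on $B_\rho(x)$, and $|\phi(x)|\le t$ implies $|\partial^\gamma\phi|\le t\rho^{-|\gamma|}$ on $B_\rho(x)$ for all $|\gamma|\le2$.
\end{lem}

\begin{proof}
Let $U$ be the largest open set on which $\phi$ is $C^2$. On a line in direction $i$, the subset of $U$ where $|\phi|\le t$ and $|\partial_i\phi|>t/\rho$ consists of at most $N^C$ intervals, each of length at most $2\rho$. This subset therefore has measure $O_K(N^C\rho)$ in $B_K$. The same holds with $(\partial_j\phi,t/\rho)$ in place of $(\phi,t)$. We remove these sets. By (S3) and (S4), we may also remove the $\rho$-neighborhoods of $\R^d\setminus U$ and of the boundaries of the sets $\{x\in U:|\partial^\gamma\phi|\le t\rho^{-|\gamma|}\}$. The remaining points have the stated property.
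\end{proof}

\end{document}
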